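\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{cite,url}
\usepackage{hyperref}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rim}{rim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\crr}{cr}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oX}{\overline{X}}

\begin{document}

\title{Corner rigidity of CAT(0) cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finite CAT(0) cube complex is determined by the distances
between its corners. This strengthens a theorem of Chalopin and Chepoi, which
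uses the whole combinatorial boundary. Moreover, the 1-skeleton of the complex
embeds isometrically into every graph having the same metric boundary and the
same distances on it. We also show that an arbitrary CAT(0) cube complex is
determined by the cross ratio on the union of its corners and its Roller
boundary. This extends a theorem of Beyrer, Fioravanti, and Incerti-Medici to
complexes with extremal vertices. The proofs rely on the corners of
hyperplanes.
\end{abstract}

\maketitle

\section{Introduction}

How much of a space can be recovered from distances measured at its
extremities? For a tree, the distances between the leaves are enough, as shown
by Zareckii~\cite{Za} and Buneman~\cite{Bu}. For Riemannian manifolds, this is
the boundary rigidity problem of Michel~\cite{Mi}. Following a question of
Benjamini, Haslegrave~\cite{Ha} solved its discrete version for nonpositively
curved plane triangulations and quadrangulations. Haslegrave, Scott,
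Tamitegama, and Tan~\cite{HaScTaTa} treated CAT(0) cube complexes that are
2-dimensional or embedded in $\R^3$. Their conjecture that every finite CAT(0)
cube complex $X$ is determined by the distances between the vertices of its
combinatorial boundary $\partial X$ was proved by Chalopin and
Chepoi~\cite{ChCh}. Blufstein, Chalopin, and Chepoi~\cite{BlChCh} then obtained
the same conclusion for systolic and Helly complexes, and Blufstein~\cite{Bl}
identified a Helly complex with the discrete injective hull of its boundary.

We prove that a much smaller set of vertices suffices. A vertex is a
\emph{corner} if any two edges containing it span a square. The corners of a
tree are its leaves. The grid $[0,n]^k$ has $2^k$ corners for every $n\ge 1$,
while its boundary has $(n+1)^k-(n-1)^k$ vertices. All distances are taken in
the 1-skeleton $G(X)$ of the complex $X$.

\begin{theorem}\label{thm-corners}
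Let $X$ and $Y$ be finite CAT(0) cube complexes, and let $S$ and $S'$ be sets
of vertices containing all corners of $X$ and of $Y$, respectively. Then every
isometry of $S$ onto $S'$ extends to a unique isomorphism of $X$ onto $Y$. In
particular, a finite CAT(0) cube complex is determined by the distances between
its corners.
\end{theorem}

If $X$ has an edge, then its corners lie in $\partial X$, so
Theorem~\ref{thm-corners} contains the theorem of~\cite{ChCh}. The
reconstruction is explicit: the hyperplanes of $X$ can be computed with
$O(|S|^5)$ arithmetic operations, whatever the size and the dimension of $X$
(Proposition~\ref{prop-formula}). In dimension~2, Theorem~\ref{thm-corners} can
also be derived from the split decomposition of Bandelt and Dress~\cite{BaDr}.
That method requires weakly compatible splits, and the hyperplanes of a 3-cube
are not weakly compatible.

In the theorem of~\cite{ChCh}, both complexes are assumed to be CAT(0). Our
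second result compares $X$ with an arbitrary graph. The \emph{metric boundary}
of a graph, introduced by Chartrand, Erwin, Johns, and Zhang~\cite{ChErJoZh},
consists of the vertices at which the distance from some vertex has a local
maximum. For $G(X)$, it is the set of corners.

\begin{theorem}\label{thm-graphs}
Let $X$ be a finite CAT(0) cube complex, $S$ a set of vertices containing its
corners, $\Gamma$ a finite connected graph, and $\sigma\colon S\to V(\Gamma)$ a
distance-preserving map.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\sigma(S)$ contains the metric boundary of $\Gamma$, then $\sigma$
extends to a unique isometric embedding of $G(X)$ into $\Gamma$.
\item If $S$ contains all vertices of $\partial X$, then $\Gamma$ has at least
as many vertices and at least as many edges as $G(X)$. If the numbers of
vertices are equal, then $\sigma$ extends to an isomorphism of $G(X)$ onto
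$\Gamma$.
\end{enumerate}
\end{theorem}

C\'aceres and Pelayo~\cite[Conjecture~12]{CaPe} conjectured that a graph is
determined, among all graphs, by its order and the distance matrix of its
metric boundary, and they treated block graphs and unicyclic graphs. Part~(a)
proves this conjecture for the 1-skeleta of all finite CAT(0) cube complexes,
that is, for all finite median graphs. Part~(b) says that $G(X)$ is the unique
graph of minimum order realizing the distances on $\partial X$. Minimal
fillings in the Helly setting are the subject of the recent
preprint~\cite{BlChCh2}, whose text we have not been able to consult.

For infinite complexes, distances are replaced by the cross ratio on the Roller
boundary $\partial_\infty X$. Beyrer, Fioravanti, and
Incerti-Medici~\cite{BeFiIn} proved that this cross ratio determines $X$ among
the CAT(0) cube complexes with no \emph{extremal} vertex, i.e., no vertex whose
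link is a cone. This hypothesis excludes all complexes having an edge and a
corner, but also many complexes without corners, such as $\R^2\times[0,1]$. Our
last result needs no hypothesis on the complexes, which may be locally infinite
and infinite-dimensional. We write $\rim(X)$ for the union of
$\partial_\infty X$ and the set of corners of $X$. The Roller compactification
$\oX$ and M\"obius (cross-ratio preserving) bijections are defined in
Section~\ref{sec-roller}.

\begin{theorem}\label{thm-infinite}
Let $X$ and $Y$ be arbitrary CAT(0) cube complexes, and let
$\rim(X)\subseteq S\subseteq\oX$ and
$\rim(Y)\subseteq S'\subseteq\overline{Y}$. Then every M\"obius bijection
$S\to S'$ is induced by an isomorphism of $X$ onto $Y$. This isomorphism is
unique unless $X\cong\R\times X'$ with $\partial_\infty X'=\varnothing$.
\end{theorem}

Theorem~\ref{thm-infinite} contains the main theorems of both~\cite{ChCh}
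and~\cite{BeFiIn}; see Remark~\ref{rem-BFI}.

Two ingredients of our proofs come from earlier work. Vertices that disconnect
an interval were used to recognize points from cross ratios
in~\cite{BeFi,BeFiIn}. The minimality of the function giving the distances from
a vertex to the boundary goes back to the injective hulls of Isbell~\cite{Is}
and Dress~\cite{Dr}, and was applied to boundary rigidity in~\cite{Bl}. The
main new step is Lemma~\ref{lem-bridge}: the edge dual to a hyperplane at a
corner \emph{of this hyperplane} lies on all geodesics between two suitable
points of $\rim(X)$.

\section{Preliminaries}

This section fixes the notation and lists the standard results that we use.

\subsection{Graphs}
Graphs are simple and connected, and $d=d_\Gamma$ is the shortest-path distance
of a graph $\Gamma$. The \emph{interval} $I(u,v)$ is the set of vertices lying
on geodesics from $u$ to $v$. A set $C$ of vertices is \emph{convex} if
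$I(u,v)\subseteq C$ for all $u,v\in C$; we identify it with the subgraph that
it induces. A \emph{gate} of $v$ in $C$ is a vertex of $C$ belonging to
$I(v,c)$ for all $c\in C$. A graph is \emph{median} if
$|I(u,v)\cap I(v,w)\cap I(w,u)|=1$ for all vertices $u,v,w$.

A vertex $v$ of a finite graph $\Gamma$ is in the \emph{metric boundary} if
there is a vertex $z$ such that $d(z,w)\le d(z,v)$ for all neighbors $w$ of
$v$. Starting at $u$ and moving away from $z$ as long as possible, we get the
following well-known property (see, e.g.,~\cite{CaPe}):
\begin{equation}\label{eq-extend}
\text{for all $z,u\in V(\Gamma)$, there is $z'$ in the metric boundary with
$u\in I(z,z')$.}
\end{equation}
In particular, a vertex is determined by its distances to the vertices of the
metric boundary.

\subsection{CAT(0) cube complexes and median graphs}
The 1-skeleta of CAT(0) cube complexes are exactly the median graphs, and such
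a complex $X$ is recovered from $G=G(X)$ by filling in all
cubes~\cite{Ch,Ro}. We write $V(X)$ for its vertex set. If $X$ is finite, its
\emph{combinatorial boundary} $\partial X$ is the union of the cubes that are
facets of exactly one cube, as in~\cite{ChCh}.

Every edge $uv$ of $G$ splits $V(X)$ into the \emph{halfspace}
$h=\{w: d(w,u)<d(w,v)\}$ and its complement $h^*$, which is also a halfspace.
The pair $\{h,h^*\}$ is a \emph{hyperplane}, and the edges between $h$ and
$h^*$ are \emph{dual} to it. Two hyperplanes \emph{cross} if each halfspace of
one meets each halfspace of the other. Let $N(h)$ be the set of vertices of $h$
having a neighbor in $h^*$. The following facts hold in all median graphs,
finite or not; see~\cite{Mu,Sa,Ch,Ro}.

\begin{enumerate}[label=(M\arabic*)]
\item\label{M-dist} Halfspaces are convex, every edge is dual to exactly one
hyperplane, and a path is a geodesic if and only if its edges are dual to
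distinct hyperplanes. Thus $d(u,v)$ is the number of hyperplanes separating $u$
from $v$.
\item\label{M-gate} A nonempty convex set $C$ induces a median graph. Every
vertex $v$ has a unique gate in $C$, and a hyperplane separating $v$ from this
gate separates $v$ from $C$.
\item\label{M-cube} Two edges at a vertex span a square if and only if their
hyperplanes cross. Finitely many edges at a vertex that pairwise span squares
span a cube.
\item\label{M-carrier} The set $N(h)$ is convex. Every $p\in N(h)$ has a unique
neighbor $p^*$ in $h^*$, and $p\mapsto p^*$ is an isomorphism of $N(h)$ onto
$N(h^*)$.
\end{enumerate}

\subsection{Roller boundary and cross ratio}\label{sec-roller}
An \emph{orientation} $x$ is a choice of one halfspace in each hyperplane such
that any two chosen halfspaces intersect. We write $x\in h$ if $x$ chooses $h$;
then $x\in k$ for all halfspaces $k\supseteq h$. A vertex is identified with
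the orientation choosing the halfspaces that contain it. The set $\oX$ of all
orientations is the \emph{Roller compactification}, and
$\partial_\infty X=\oX\setminus V(X)$ is the \emph{Roller boundary}. Pointwise
limits of orientations are orientations, and so is the majority choice
$m(x,y,z)$ of three orientations.

Let $\W(x|y)$ be the set of hyperplanes on which $x,y\in\oX$ differ. Suppose
that $v$ is a vertex and that a halfspace $k$ contains $x$ but not $v$.
Applying \ref{M-gate} to the first edge of a geodesic from $v$ to its gate in
$k$, we see that
\begin{equation}\label{eq-step}
\text{if $x\ne v$, then some edge at $v$ is dual to a hyperplane of $\W(v|x)$.}
\end{equation}
It follows that $x$ is a vertex if and only if $\W(v|x)$ is finite. So if $X$
is finite, then $\oX=V(X)$ and $\rim(X)$ is the set of corners.

The \emph{Gromov product} of $x,y\in\oX$ at a vertex $v$ is
$(x\cdot y)_v=|\W(v|x)\cap\W(v|y)|$. If $x$ and $y$ are vertices, it equals
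$\frac12(d(v,x)+d(v,y)-d(x,y))$. We extend intervals to $\oX$ by setting
$I(x,y)=\{v\in V(X):(x\cdot y)_v=0\}$. Fix a vertex $o$, and write $x\bowtie y$
if $(x\cdot y)_o<\infty$. Note that $x\bowtie x$ if and only if $x$ is a
vertex, in which case $x\bowtie y$ for all $y$. If each of $x,y$ is related by
$\bowtie$ to each of $z,w$, their \emph{cross ratio} is
\[
\crr(x,y,z,w)=(x\cdot z)_o+(y\cdot w)_o-(x\cdot w)_o-(y\cdot z)_o .
\]
Neither $\bowtie$ nor $\crr$ depends on $o$ (see~\cite{BeFiIn}
or~\eqref{eq-D} below). A bijection between subsets of $\oX$ and $\overline Y$
is \emph{M\"obius} if it preserves $\bowtie$ in both directions and preserves
these cross ratios. Since $\crr(x,y,x,y)=d(x,y)$ for vertices $x,y$, the
M\"obius bijections between sets of vertices are exactly the isometries.

\section{Corner rigidity of finite CAT(0) cube complexes}

In this section, we prove Theorems~\ref{thm-corners} and~\ref{thm-graphs}. Let
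$X$ be a CAT(0) cube complex and $G=G(X)$. The first two subsections do not
assume that $X$ is finite, as they are used again in
Section~\ref{sec-infinite}.

\subsection{Facts about corners}

\begin{lemma}[Extension of geodesics]\label{lem-extend}
Let $x\in\oX$ and $v\in V(X)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Any two edges at $v$ dual to hyperplanes of $\W(v|x)$ span a square.
\item There is $y\in\rim(X)$ such that $v\in I(x,y)$.
\item If $X$ is finite, then the metric boundary of $G$ is the set of corners.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Of the four intersections of halfspaces defined by the two hyperplanes,
three contain an end of one of the two edges. The fourth is nonempty because
$x$ chooses both of its halfspaces. Now apply \ref{M-cube}.

(ii) Start with $v_0=v$. As long as some edge at $v_i$ is dual to a hyperplane
$H_i\notin\W(v_i|x)$, let $v_{i+1}$ be its other end. Then
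$\W(v_{i+1}|x)=\W(v_i|x)\cup\{H_i\}$, so the $H_i$ are distinct and do not
belong to $\W(v|x)$. If the process stops, its last vertex $y$ is a corner
by~(i). Otherwise the $v_i$ converge to a point $y\in\partial_\infty X$. In
both cases $\W(v|y)$ consists of the $H_i$, and so $v\in I(x,y)$.

(iii) Since $G$ is bipartite, a local maximum of $d(z,\cdot)$ is a corner
by~(i). Conversely, the edges at a corner span a cube, and the corner is a
local maximum of the distance from the opposite vertex of this cube.
\end{proof}

Let $\rim(X)\subseteq S\subseteq\oX$. The \emph{trace} of a halfspace $h$ is
$\tr(h)=\{s\in S:s\in h\}$. For $A\subseteq S$, let $\Ch_X(A)$ be the set of
halfspaces with trace $A$, ordered by inclusion.

\begin{lemma}[Traces]\label{lem-traces}
Every trace is a nonempty proper subset of $S$. If $\tr(h)\ne\tr(k)$, then
$h\subseteq k$ if and only if $\tr(h)\subseteq\tr(k)$. Each $\Ch_X(A)$ is
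isomorphic to a (possibly empty or unbounded) interval of $\Z$.
\end{lemma}

\begin{proof}
Suppose that there are vertices $v\in h\cap k^*$ and $u\in h^*\cap k$. By
Lemma~\ref{lem-extend}, $v\in I(u,s)$ for some $s\in S$, and then $s\in h$ and
$s\in k^*$. For $k=h^*$, this shows that traces are nonempty, and hence proper.
It also shows that if $\tr(h)\subseteq\tr(k)$, then $h\subseteq k$ or
$k\subseteq h$. Since $\tr$ is monotone, the second assertion follows, and
$\Ch_X(A)$ is a chain. Finally, only finitely many halfspaces lie between two
nested halfspaces, because they all separate one fixed pair of vertices.
\end{proof}

\subsection{Bottlenecks}

A vertex $v$ is a \emph{bottleneck} for $x,y\in\oX$ if
\[
v\in I(x,z)\cup I(y,z)\quad\text{for every } z\in\oX .
\]
Taking $z=y$ shows that $v\in I(x,y)$. This is a variant of the notion of
opposite points from~\cite{BeFi,BeFiIn}. The next lemma provides the
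bottlenecks that we need.

\begin{lemma}[Corners of hyperplanes]\label{lem-bridge}
Let $h$ be a halfspace and let $p$ be a corner of the median graph $N(h)$. Then
there are $x,y\in\rim(X)$ with $x\in h$ and $y\in h^*$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every halfspace containing $x$ but not $p^*$ is contained in $h$, and
every halfspace containing $y$ but not $p$ is contained in $h^*$;
\item for $z\in\oX$, we have $p,p^*\in I(x,z)$ if $z\in h^*$, and
$p,p^*\in I(y,z)$ if $z\in h$.
\end{enumerate}
In particular, $p$ and $p^*$ are bottlenecks for $x,y$.
\end{lemma}

\begin{proof}
Consider the edge $pp^*$ and the edges of $N(h)$ at $p$, and let $\mathcal K$
be the set of their hyperplanes. These edges pairwise span squares, by
\ref{M-carrier} and the choice of $p$. By \ref{M-cube}, reversing the
orientation $p$ on a finite subset of $\mathcal K$ gives a vertex. Hence
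reversing it on all of $\mathcal K$ gives a point $q\in\oX$. By
Lemma~\ref{lem-extend}, there is $x\in\rim(X)$ with $p\in I(q,x)$, that is,
with $\W(p|x)\cap\mathcal K=\varnothing$. In particular, $x\in h$.

Let $k\ne h$ be a halfspace containing $x$ but not $p^*$. Then $k\neq h^*$, so
$p\notin k$. Suppose that $k$ meets $h^*$. It also meets $h$, because $x$
chooses both $k$ and $h$. Being convex, $k$ contains an edge dual to
$\{h,h^*\}$, and thus a vertex $w\in N(h)$. A geodesic from $p$ to its gate in
$k$ lies in $I(p,w)\subseteq N(h)$, so its first edge is dual to a hyperplane
of $\mathcal K$. By \ref{M-gate}, this hyperplane separates $p$ from $k$, and
hence from $x$, a contradiction. Thus $k\subseteq h$. The same argument applied
to the corner $p^*$ of $N(h^*)$ gives $y$, and (i) follows.

Let $z\in h^*$. A halfspace containing $x$ and $z$ is not contained in $h$, so
it contains $p^*$ by~(i). As it differs from $h^*$, it also contains $p$. Hence
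$p,p^*\in I(x,z)$. The case $z\in h$ is symmetric.
\end{proof}

\subsection{Reconstruction via bottlenecks}

For the rest of this section, $X$ is finite. Call a set $Z\subseteq V(X)$
\emph{closed} if it contains all bottlenecks for all pairs $x,y\in Z$.

\begin{proposition}\label{prop-closed}
The only closed set containing all corners of $X$ is $V(X)$.
\end{proposition}

\begin{proof}
We use induction on $|V(X)|$. The case of one vertex is trivial. Otherwise
every vertex lies in $N(h)$ for some halfspace $h$, and it suffices to show
that a closed set $Z$ containing the corners contains $N(h)$.

By Lemma~\ref{lem-bridge}, $Z$ contains the corners of $N(h)$. Let $v$ be a
bottleneck for $x,y\in N(h)$ in the graph $N(h)$. If $z\in V(X)$ has gate $z'$
in $N(h)$, then $v\in I(x,z')\cup I(y,z')\subseteq I(x,z)\cup I(y,z)$. So $v$
is also a bottleneck for $x,y$ in $G$. Therefore $Z\cap N(h)$ is closed in
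$N(h)$, and the induction hypothesis gives $N(h)\subseteq Z$.
\end{proof}

Next we show that bottlenecks can be located in any other graph.

\begin{lemma}\label{lem-transfer}
Let $\Gamma$ be a finite graph, let $Z\subseteq V(X)$, and let
$\varphi\colon Z\to V(\Gamma)$ preserve distances. Let $v$ be a bottleneck for
$x,y\in Z$, and let $u\in V(\Gamma)$ satisfy
\begin{equation}\label{eq-represent}
d_\Gamma(u,\varphi(x))=d(v,x)\quad\text{and}\quad
d_\Gamma(u,\varphi(y))=d(v,y).
\end{equation}
Then $d_\Gamma(u,\varphi(z))\ge d(v,z)$ for all $z\in Z$. If $\varphi(Z)$
contains the metric boundary of $\Gamma$, then equality holds for all $z\in Z$.
\end{lemma}

\begin{proof}
Let $z\in Z$. Up to exchanging $x$ and $y$, we have $v\in I(x,z)$, and so
\[
d(v,z)=d(x,z)-d(x,v)=d_\Gamma(\varphi(x),\varphi(z))-d_\Gamma(\varphi(x),u)
\le d_\Gamma(u,\varphi(z)).
\]
If $\varphi(Z)$ contains the metric boundary, then by~\eqref{eq-extend} there
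is $z'\in Z$ with $u\in I(\varphi(z),\varphi(z'))$. Hence
\[
d_\Gamma(u,\varphi(z))+d_\Gamma(u,\varphi(z'))=d(z,z')\le d(v,z)+d(v,z').
\]
Together with the inequalities already proved for $z$ and $z'$, this forces
equality in both.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-graphs}(a)]
Let $\varphi\colon Z\to V(\Gamma)$ be a distance-preserving extension of
$\sigma$ with $Z\subseteq V(X)$ maximal, and let $v$ be a bottleneck for
$x,y\in Z$. Since $v\in I(x,y)$, any geodesic from $\varphi(x)$ to $\varphi(y)$
contains a vertex $u$ satisfying~\eqref{eq-represent}. If $v\notin Z$, then by
Lemma~\ref{lem-transfer} we can extend $\varphi$ by setting $\varphi(v)=u$,
contrary to maximality. Thus $Z$ is closed, and $Z=V(X)$ by
Proposition~\ref{prop-closed}. The extension is unique because a vertex of
$\Gamma$ is determined by its distances to the vertices of $\sigma(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-corners}]
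By Lemma~\ref{lem-extend}(iii) and Theorem~\ref{thm-graphs}(a), the isometry
and its inverse extend uniquely to isometric embeddings $G(X)\to G(Y)$ and
$G(Y)\to G(X)$. Both graphs are finite, so these embeddings are isomorphisms.
An isomorphism of the 1-skeleta extends uniquely to the complexes.
\end{proof}

If we start from $\partial X$ instead of the corners, one round of bottlenecks
is enough. To see this, we use the straight geodesics of~\cite{BeFiIn}.

\begin{lemma}\label{lem-straight}
Every edge of $G$ lies on a geodesic $(v_0,\ldots,v_n)$ such that
$v_0,v_n\in\partial X$ and each $v_i$ is a bottleneck for $v_0,v_n$.
\end{lemma}

\begin{proof}
Call a walk $(v_0,\ldots,v_n)$ \emph{straight} if any two consecutive edges are
distinct and do not span a square. Let $h_i$ be the halfspace containing $v_i$
but not $v_{i-1}$. The sets $h_i^*\cap h_{i+1}^*$, $h_i\cap h_{i+1}^*$, and
$h_i\cap h_{i+1}$ contain $v_{i-1}$, $v_i$, and $v_{i+1}$, respectively. By
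\ref{M-cube}, $h_i^*\cap h_{i+1}=\varnothing$. Hence
$h_1\supsetneq\cdots\supsetneq h_n$ and the walk is a geodesic. For $i\geq 1$,
we have $v_i\in I(v_0,z)$ if $z\in h_i$, and $v_i\in I(v_n,z)$ otherwise. So
all its vertices are bottlenecks for $v_0,v_n$.

Take a maximal straight walk through the given edge. Its last edge $e$ spans a
square with every other edge at $v_n$. Let $C$ be a maximal cube containing
$e$, and let $F$ be the facet of $C$ containing $v_n$ but not $e$. Any other
cube with facet $F$ would be spanned by $F$ and an edge $e'\ne e$ at $v_n$. By
\ref{M-cube}, $F$, $e$, and $e'$ would then span a cube larger than $C$. Thus
$F\subseteq\partial X$ and $v_n\in\partial X$. Similarly, $v_0\in\partial X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-graphs}(b)]
Say that $u\in V(\Gamma)$ \emph{represents} $v\in V(X)$ if $v$ is a bottleneck
for some $x,y\in S$ such that~\eqref{eq-represent} holds with $\varphi=\sigma$.
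Suppose that this is the case and that $u'$ represents $v'$. We may assume that
$v\in I(x,v')$. Lemma~\ref{lem-transfer}, applied to $u'$ and $v'$, gives
\[
d(v,v')=d(x,v')-d(x,v)\le d_\Gamma(\sigma(x),u')-d_\Gamma(\sigma(x),u)
\le d_\Gamma(u,u').
\]
Hence each $u$ represents at most one vertex $\rho(u)$, and the partial map
$\rho$ does not increase distances. Taking $x=y=s$ shows that
$\rho(\sigma(s))=s$ for $s\in S$.

If $(v_0,\ldots,v_n)$ is as in Lemma~\ref{lem-straight} and $(u_0,\ldots,u_n)$
is a geodesic of $\Gamma$ from $\sigma(v_0)$ to $\sigma(v_n)$, then
$\rho(u_i)=v_i$ for all $i$. So every vertex and every edge of $G$ is the image
of a vertex or an edge of $\Gamma$, which proves both inequalities. If
$|V(\Gamma)|=|V(X)|$, then $\rho$ is defined everywhere and bijective. As it
does not increase distances, it maps edges to edges. Since it is onto on edges,
it is an isomorphism, and $\rho^{-1}$ extends $\sigma$.
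\end{proof}

\subsection{A formula for the hyperplanes}

Let $S\subseteq V(X)$ contain the corners. By Lemma~\ref{lem-traces}, the
numbers $|\Ch_X(A)|$ determine the halfspaces of $X$ with their inclusions and
complements. Hence they determine the orientations, which are the vertices of
$X$, and the distances between them. We now compute these numbers.

Let $A$ be a nonempty proper subset of $S$ and let $B=S\setminus A$. Call a
pair $(x,y)\in A\times B$ \emph{admissible} if
$d(x,y)+d(a,b)\le d(x,b)+d(y,a)$ for all $a\in A$ and $b\in B$, and set
\[
\lambda_A(x,y)=\min_{a,a'\in A}(a\cdot a')_y+\min_{b,b'\in B}(b\cdot b')_x
-d(x,y).
\]

\begin{proposition}\label{prop-formula}
We have
$|\Ch_X(A)|=\max\bigl(\{0\}\cup\{\lambda_A(x,y):(x,y)\text{ admissible}\}\bigr)$.
All traces, with their multiplicities, can be computed from the distance matrix
of $S$ with $O(|S|^5)$ arithmetic operations.
\end{proposition}

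\begin{proof}
Let $(x,y)$ be admissible with $\lambda_A(x,y)>0$, and let $(v_0,\ldots,v_L)$
be a geodesic from $x$ to $y$. Set $\alpha=L-\min_{a,a'\in A}(a\cdot a')_y$ and
$\beta=\min_{b,b'\in B}(b\cdot b')_x$. Then $0\le\alpha<\beta\le L$ and
$\beta-\alpha=\lambda_A(x,y)$. For an integer $t\in[\alpha,\beta]$, define
\[
g_t(a)=d(y,a)-(L-t)\quad(a\in A),\qquad g_t(b)=d(x,b)-t\quad(b\in B).
\]
The triangle inequality gives $g_t(s)\le d(v_t,s)$ for all $s\in S$. Moreover,
$g_t(s)+g_t(s')\ge d(s,s')$ for all $s,s'\in S$: this follows from $t\ge\alpha$
if $s,s'\in A$, from $t\le\beta$ if $s,s'\in B$, and from admissibility
otherwise. Choosing $s'\in S$ with $v_t\in I(s,s')$, we conclude that
$g_t(s)=d(v_t,s)$. So for $\alpha\le t<\beta$, the halfspace containing $v_t$
but not $v_{t+1}$ has trace $A$. Hence $|\Ch_X(A)|\ge\lambda_A(x,y)$.

Conversely, let $h\in\Ch_X(A)$. The finite median graph $N(h)$ has a corner $p$
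by Lemma~\ref{lem-extend}. Let $x,y$ be given by Lemma~\ref{lem-bridge}. For
$a\in A$ and $b\in B$, part~(ii) of that lemma gives
\[
d(x,b)+d(y,a)=d(x,p^*)+d(p^*,b)+d(y,p)+d(p,a)
=d(x,y)+\bigl(d(a,p)+1+d(p^*,b)\bigr),
\]
so $(x,y)$ is admissible. Let $k$ be a halfspace containing $x$ but not $y$. By
part~(i), either $k\subseteq h$ or $k^*\subseteq h^*$. In the first case,
$\{k,k^*\}$ is counted in every $(b\cdot b')_x$, and in the second case in
every $(a\cdot a')_y$. If $k\in\Ch_X(A)$, it is counted in both. Thus
$\lambda_A(x,y)\ge|\Ch_X(A)|$, which proves the formula.

For this last pair, the function $f=d(x,\cdot)-d(y,\cdot)$ satisfies
$f(a)\le f(p)<f(p^*)\le f(b)$ for all $a\in A$ and $b\in B$. It therefore
suffices to examine the triples $(x,y,A)$ in which $A$ is a sublevel set of
$d(x,\cdot)-d(y,\cdot)$ on $S$. There are $O(|S|^3)$ such triples, and each
takes $O(|S|^2)$ operations.
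\end{proof}

\section{Corner rigidity of infinite CAT(0) cube complexes}
\label{sec-infinite}

In this section, we prove Theorem~\ref{thm-infinite}. We identify $S$ with $S'$
through the given M\"obius bijection. The induction of
Proposition~\ref{prop-closed} is no longer available, so we match the
halfspaces of $X$ and $Y$ directly.

\subsection{From cross ratios to distances}

A \emph{Busemann function} of $x\in\oX$ is a map $b_x\colon V(X)\to\Z$ that
decreases by $1$ along every edge entering a halfspace chosen by $x$. An
example is $v\mapsto d(o,v)-2(x\cdot v)_o$, and the others differ from it by
constants. Given such functions, set
\begin{equation}\label{eq-D}
D(x,y)=b_x(v)+b_y(v)-2(x\cdot y)_v\in\Z\cup\{-\infty\}.
\end{equation}
The right-hand side does not change when $v$ moves along an edge, so it is
independent of $v$. It is finite exactly when $x\bowtie y$, and
\begin{equation}\label{eq-triangle}
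b_x(v)+b_y(v)\ge D(x,y),\quad\text{with equality if and only if } v\in I(x,y).
\end{equation}
Also $b_s(u)-b_s(v)\le d(u,v)$, with equality if $v\in I(u,s)$. By
Lemma~\ref{lem-extend},
\begin{equation}\label{eq-sup}
d(u,v)=\max_{s\in S}\bigl(b_s(u)-b_s(v)\bigr).
\end{equation}
We write $b'_s$ and $D'$ for the corresponding objects in $Y$.

\begin{lemma}\label{lem-gauge}
The functions $b_s$ and $b'_s$, $s\in S$, can be chosen so that $D=D'$ on
$S\times S$.
\end{lemma}

\begin{proof}
Start with the Busemann functions vanishing at basepoints $o$ of $X$ and $o'$
of $Y$. For $x\bowtie y$, the number $\delta(x,y)=D(x,y)-D'(x,y)$ is then an
even integer. The equality of cross ratios says that
\begin{equation}\label{eq-four}
\delta(x,z)+\delta(y,w)=\delta(x,w)+\delta(y,z)
\end{equation}
whenever the four terms are defined. It suffices to find $c\colon S\to\Z$ such
that
\begin{equation}\label{eq-system}
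c(x)+c(y)=\delta(x,y)\quad\text{for all } x\bowtie y,
\end{equation}
since we can then replace $b'_s$ by $b'_s+c(s)$. If $S$ contains a vertex $z$,
then $c(x)=\delta(x,z)-\frac12\delta(z,z)$ is a solution by~\eqref{eq-four}. So
assume that $S=\partial_\infty X$.

We first solve~\eqref{eq-system} over $\mathbb Q$. A linear system over a field
is solvable if all its finite subsystems are, so we may restrict $x,y$ to a
finite set $F\subseteq S$. Write $\W_x=\W(o|x)$. Since
$\W_x\cap\W_y=\W_{m(o,x,y)}$, every infinite set that is an intersection of one
or more of the sets $\W_x$, $x\in F$, has the form $\W_r$ with $r\in S$. Let
$R$ be the set of points $r$ corresponding to the minimal such sets. Then
$r\bowtie r'$ for $r,r'\in R$ if and only if $r\ne r'$. For each $x\in F$,
choose $r_x\in R$ with $\W_{r_x}\subseteq\W_x$. Note that $x\bowtie y$ implies
$r_x\bowtie y$.

There is $c_0\colon R\to\mathbb Q$ with $c_0(r)+c_0(r')=\delta(r,r')$ for all
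$r\ne r'$. This is clear if $|R|\le2$. Otherwise take
$c_0(r)=\frac12(\delta(r,s)+\delta(r,t)-\delta(s,t))$, which
by~\eqref{eq-four} does not depend on the choice of distinct
$s,t\in R\setminus\{r\}$. For $x\in F$, set $c(x)=\delta(x,r)-c_0(r)$, where
$r\in R$ and $x\bowtie r$; set $c(x)=0$ if there is no such $r$. This does not
depend on $r$, because $x\bowtie r$ and $x\bowtie r'$ imply
\[
\delta(x,r)-\delta(x,r')=\delta(r_x,r)-\delta(r_x,r')=c_0(r)-c_0(r').
\]
If $x,y\in F$ and $x\bowtie y$, then each of $x,r_x$ is related to each of
$y,r_y$, and~\eqref{eq-four} gives
\[
\delta(x,y)=\delta(x,r_y)+\delta(r_x,y)-\delta(r_x,r_y)=c(x)+c(y).
\]

Thus~\eqref{eq-system} has a rational solution $c$ on $S$. Consider a connected
component of the relation $\bowtie$ and a point $x$ in it. If there is a closed
walk of odd length through $x$, then $2c(x)$ is an alternating sum of values of
$\delta$, and so $c(x)\in\Z$. Otherwise the component is bipartite, and we can
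make $c(x)$ an integer by adding a constant to $c$ on one side and subtracting
it on the other. In both cases, \eqref{eq-system} shows that $c$ is then
integral on the whole component.
\end{proof}

From now on, $D=D'$. We call $u\in V(Y)$ a \emph{twin} of $v\in V(X)$ if
$b'_s(u)=b_s(v)$ for all $s\in S$. By~\eqref{eq-sup}, passing to twins
preserves distances. The next lemma is the analogue of
Lemma~\ref{lem-transfer}.

\begin{lemma}\label{lem-twin}
If $v\in V(X)$ is a bottleneck for $x,y\in S$, then $v$ has a twin.
\end{lemma}

\begin{proof}
Since $v\in I(x,y)$, we have $x\bowtie y$. So the point $m(o',x,y)$ of
$\overline Y$ is a vertex, and it lies in the interval $I_Y(x,y)$ of $Y$.
Choose $u\in I_Y(x,y)$ minimizing $|b'_x(u)-b_x(v)|$. By~\eqref{eq-triangle},
$b'_x(u)+b'_y(u)=b_x(v)+b_y(v)$. If the minimum is not zero, we may thus assume
by symmetry that $b'_x(u)>b_x(v)$. Then $u\ne x$, as otherwise
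$2b'_x(u)=D(x,x)\le2b_x(v)$. By~\eqref{eq-step}, some edge at $u$ is dual to a
hyperplane separating $u$ from $x$. Its other end lies in $I_Y(x,y)$ and has
$b'_x$ smaller by $1$, a contradiction. Hence $b'_x(u)=b_x(v)$ and
$b'_y(u)=b_y(v)$.

Let $s\in S$. Up to exchanging $x$ and $y$, we have $v\in I(x,s)$, and
so $b_s(v)=D(x,s)-b'_x(u)\le b'_s(u)$. By Lemma~\ref{lem-extend}, there is
$s'\in S$ with $u\in I_Y(s,s')$. Then
$b'_s(u)+b'_{s'}(u)=D(s,s')\le b_s(v)+b_{s'}(v)$, which forces
$b'_s(u)=b_s(v)$.
\end{proof}

\subsection{Matching the halfspaces}

Lemmas~\ref{lem-bridge} and~\ref{lem-twin} take care of hyperplanes that have a
corner. The other hyperplanes can be detected at infinity.

\begin{lemma}\label{lem-nocorner}
Let $h$ be a halfspace of $X$ with trace $A$. If $N(h)$ has no corner, then
$\Ch_X(A)=\{h\}$ and $\Ch_Y(A)\ne\varnothing$.
\end{lemma}

\begin{proof}
Fix $v_0\in N(h)$. Let $P$ be the set of points $x\in\partial_\infty X$ such
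that $x\in h$ and replacing $h$ by $h^*$ in $x$ gives an orientation $x^*$. For
$x\in P$, both $x$ and $x^*$ belong to $S$, and they are related by $\bowtie$
to the same points. We first show that
\begin{equation}\label{eq-opposite}
\text{for every $s\in S$, there is $x\in P$ with $x\bowtie s$.}
\end{equation}
The convex set $N(h)$ has no corner. By Lemma~\ref{lem-extend}(i), every
$v\in N(h)$ thus lies on an edge of $N(h)$ whose hyperplane is not in
$\W(v|s)$. As in the proof of Lemma~\ref{lem-extend}(ii), we get a geodesic ray
$(v_i)$ in $N(h)$ whose limit $x$ satisfies $(x\cdot s)_{v_0}=0$. The ray
$(v_i^*)$ converges to $x^*$, so $x\in P$. This proves~\eqref{eq-opposite}. In
particular, $P\ne\varnothing$. As $h$ is the only halfspace containing $x\in P$
but not $x^*$, we get $\Ch_X(A)=\{h\}$.

Let $\varepsilon_h$ be equal to $1$ on the points in $h$ and to $-1$ on those
in $h^*$. Fix $x\in P$. By the definition of Busemann functions
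and~\eqref{eq-D}, there is a constant $\kappa$ such that
\begin{equation}\label{eq-jump}
b_{x^*}(v)-b_x(v)=\kappa+\varepsilon_h(v),\qquad
D(x^*,s)-D(x,s)=\kappa+\varepsilon_h(s)
\end{equation}
for all $v\in V(X)$ and all $s\in S$ with $s\bowtie x$. Consider the function
$\psi=b'_{x^*}-b'_x-\kappa$ on $V(Y)$. Given $u\in V(Y)$, choose $s\in S$ with
$u\in I_Y(x,s)$. By~\eqref{eq-triangle},
$\psi(u)\ge D(x^*,s)-D(x,s)-\kappa\ge-1$. Choosing $s$ with $u\in I_Y(x^*,s)$
gives $\psi(u)\le1$ in the same way.

We claim that exactly one halfspace of $Y$ contains $x$ but not $x^*$. There is
at least one, since $x\ne x^*$. Suppose that there are two, $k_1$ and $k_2$.
Pick vertices $a\in k_1\cap k_2$ and $w\in k_1^*\cap k_2^*$. Then $u=m(a,w,x)$
is a vertex of $k_1\cap k_2$, and every edge of a geodesic from $w$ to $u$
enters a halfspace containing $x$. Along this geodesic, $\psi$ never decreases,
and it increases by $2$ on entering each of $k_1$ and $k_2$. This contradicts
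$|\psi|\le1$ and proves the claim.

Denote this halfspace by $h_x$. The identities~\eqref{eq-jump} hold in $Y$ with
$h_x$ in place of $h$ and with some constant $\kappa'$. Since
$\psi=\kappa'-\kappa+\varepsilon_{h_x}$ and $|\psi|\le1$, we have
$\kappa'=\kappa$. Comparing the second identities, we obtain
\begin{equation}\label{eq-sameside}
s\in h_x\iff s\in h\qquad\text{for all $s\in S$ with $s\bowtie x$.}
\end{equation}

It remains to show that $h_x$ does not depend on $x\in P$, for then its trace
is $A$ by~\eqref{eq-opposite} and~\eqref{eq-sameside}. Let $x,y\in P$. If
$x\bowtie y$, then by~\eqref{eq-sameside}, $h_x$ contains $y$ but not $y^*$,
and so $h_x=h_y$. Otherwise the point $r=m(v_0,x,y)$ of $\oX$ lies in
$\partial_\infty X$. It belongs to $P$, with $r^*=m(v_0^*,x^*,y^*)$.
By~\eqref{eq-opposite}, there are $x_1,y_1\in P$ with $x_1\bowtie x$ and
$y_1\bowtie y$. Since $\W(v_0|r)=\W(v_0|x)\cap\W(v_0|y)$, both are related to
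$r$. By the first case, $h_x=h_{x_1}=h_r=h_{y_1}=h_y$.
\end{proof}

\begin{proposition}\label{prop-chains}
For every $A\subseteq S$, the chains $\Ch_X(A)$ and $\Ch_Y(A)$ are isomorphic.
\end{proposition}

\begin{proof}
Two intervals of $\Z$ that embed into each other as ordered sets are
isomorphic. By Lemma~\ref{lem-traces} and symmetry, it is enough to embed
$\Ch_X(A)$ into $\Ch_Y(A)$. By Lemma~\ref{lem-nocorner}, we may assume that
$N(h)$ has a corner $p_h$ for each $h\in\Ch_X(A)$. Let $q_h$ be the neighbor of
$p_h$ in $h^*$. By Lemmas~\ref{lem-bridge} and~\ref{lem-twin}, $p_h$ and $q_h$
have twins $p'_h$ and $q'_h$, and these are adjacent. Let $h'$ be the halfspace
of $Y$ containing $p'_h$ but not $q'_h$. Since $s\in h$ if and only if
$b_s(p_h)<b_s(q_h)$, and similarly in $Y$, the trace of $h'$ is $A$. For $h,k$
in the chain $\Ch_X(A)$, we have
\[
h\subsetneq k\iff q_h\in k\iff d(q_h,p_k)<d(q_h,q_k).
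\]
The same equivalences hold in $Y$, and twins preserve distances. So
$h\mapsto h'$ is strictly increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-infinite}]
For one set $A$ in each complementary pair of traces, choose an isomorphism
$\theta\colon\Ch_X(A)\to\Ch_Y(A)$, and define $\theta(h^*)=\theta(h)^*$ for
$h\in\Ch_X(A)$. By Proposition~\ref{prop-chains}, this gives a bijection
between the halfspaces of $X$ and those of $Y$ that preserves traces and
complements. By Lemma~\ref{lem-traces}, it preserves inclusion, and hence
disjointness, in both directions. It thus induces a bijection
$\oX\to\overline Y$ that preserves the number of separating hyperplanes and is
the identity on $S$. Both $\partial_\infty X$ and $\partial_\infty Y$ consist
of the points $s\in S$ for which $s\bowtie s$ fails. Hence this bijection maps
$V(X)$ onto $V(Y)$, and it gives the required isomorphism.

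If there are two such isomorphisms, then a nontrivial automorphism of $X$ fixes
$S$ pointwise. It preserves each chain $\Ch_X(A)$ and acts nontrivially on one
of them, which must be a bi-infinite chain $(h_i)_{i\in\Z}$. As distances are
finite, no vertex lies in all $h_i$ or in all $h_i^*$. By
Lemma~\ref{lem-traces}, a halfspace whose trace is neither $A$ nor
$S\setminus A$ is therefore contained in no $h_i$ and in no $h_i^*$. So every
other hyperplane crosses all $\{h_i,h_i^*\}$. The two families can be oriented
independently, which means that $X\cong\R\times X'$. If there were
$\xi\in\partial_\infty X'$, the points $(i,\xi)\in S$, $i\in\Z$, would
distinguish the traces of the $h_i$. Hence $\partial_\infty X'=\varnothing$.
\end{proof}

\begin{remark}\label{rem-BFI}
If $X$ has an edge and no extremal vertex, then it has no corner, and
$\rim(X)=\partial_\infty X$. The M\"obius bijections of~\cite{BeFiIn} are
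M\"obius in our sense. Furthermore, if $X'$ has an edge and
$\partial_\infty X'=\varnothing$, then a straight walk in $X'$ cannot be
extended forever, so $X'$ and $\R\times X'$ have extremal vertices. Thus
Theorem~\ref{thm-infinite} implies the Main Theorem of~\cite{BeFiIn}, including
uniqueness for $X\not\cong\R$. For finite complexes, it reduces to
Theorem~\ref{thm-corners}.
\end{remark}

\section{Final remarks}

We have shown that corners play the same role for CAT(0) cube complexes as
leaves do for trees. Theorem~\ref{thm-corners} fails if $S$ and $S'$ may each
miss a single corner: attaching a pendant edge at this corner changes the
complex but not the distances between the other corners.

The conclusion of Theorem~\ref{thm-graphs}(a) cannot be improved to an
isomorphism. Indeed, adding a universal vertex to a 4-cycle changes neither its
metric boundary nor the distances on it. For $n\ge2$, the boundary cycle of the
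grid $[0,n]^2$ realizes the distances between the four corners with fewer
vertices than the grid. So the hypothesis on $\Gamma$ is needed in part~(a),
and $\partial X$ cannot be replaced by the set of corners in part~(b).

Proposition~\ref{prop-formula} remains valid when the hyperplanes of a finite
complex are given positive real lengths, Gromov products are computed from the
weighted distance, and $|\Ch_X(A)|$ is replaced by the total length of the
corresponding hyperplanes. For integer lengths, subdivide the complex into unit
cubes, which creates no new corner. Rational lengths follow by scaling.
Finally, both sides of the formula are linear in the lengths on each face of a
finite rational hyperplane arrangement, and rational points are dense in each
face.

Our proofs use the edge dual to a hyperplane, which has no counterpart in a
general median metric space. We do not know whether a compact connected median
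space is determined by the distances between the local maxima of its distance
functions. A related question is whether Theorem~\ref{thm-corners} is stable:
if the corner distances of two $k$-dimensional complexes agree up to an
additive error $\varepsilon\geq 1$, are their 1-skeleta at Gromov--Hausdorff
distance at most $C(k)\,\varepsilon$?

\begin{thebibliography}{99}

\bibitem{BaDr} H.-J. Bandelt and A. W. M. Dress, \emph{A canonical
decomposition theory for metrics on a finite set}, Adv. Math. \textbf{92}
(1992), 47--105.

\bibitem{BeFi} J. Beyrer and E. Fioravanti, \emph{Cross ratios on CAT(0) cube
complexes and marked length-spectrum rigidity}, arXiv:1903.02447.

\bibitem{BeFiIn} J. Beyrer, E. Fioravanti, and M. Incerti-Medici, \emph{CAT(0)
cube complexes are determined by their boundary cross ratio}, arXiv:1805.08478.

\bibitem{Bl} M. Blufstein, \emph{Helly complexes are Hellyfications of their
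boundaries}, arXiv:2609.21067.

\bibitem{BlChCh} M. Blufstein, J. Chalopin, and V. Chepoi, \emph{Boundary
rigidity of systolic and Helly complexes}, arXiv:2506.13219.

\bibitem{BlChCh2} M. Blufstein, J. Chalopin, and V. Chepoi, \emph{Helly
complexes are minimal fillings}, arXiv:2611.33548.

\bibitem{Bu} P. Buneman, \emph{A note on the metric properties of trees},
J. Combin. Theory Ser. B \textbf{17} (1974), 48--50.

\bibitem{CaPe} J. C\'aceres and I. M. Pelayo, \emph{Reconstructing a graph from
the boundary distance matrix}, arXiv:2404.04039.

\bibitem{ChCh} J. Chalopin and V. Chepoi, \emph{Boundary rigidity of finite
CAT(0) cube complexes}, J. Combin. Theory Ser. B \textbf{169} (2024), 352--366.

\bibitem{ChErJoZh} G. Chartrand, D. Erwin, G. L. Johns, and P. Zhang,
\emph{Boundary vertices in graphs}, Discrete Math. \textbf{263} (2003), 25--34.

\bibitem{Ch} V. Chepoi, \emph{Graphs of some CAT(0) complexes}, Adv. Appl.
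Math. \textbf{24} (2000), 125--179.

\bibitem{Dr} A. W. M. Dress, \emph{Trees, tight extensions of metric spaces,
and the cohomological dimension of certain groups: a note on combinatorial
properties of metric spaces}, Adv. Math. \textbf{53} (1984), 321--402.

\bibitem{Ha} J. Haslegrave, \emph{Determining triangulations and
quadrangulations by boundary distances}, J. Combin. Theory Ser. B \textbf{163}
(2023), 233--255.

\bibitem{HaScTaTa} J. Haslegrave, A. Scott, Y. Tamitegama, and J. Tan,
\emph{Boundary rigidity of 3D CAT(0) cube complexes}, European J. Combin.
\textbf{124} (2025), 104077.

\bibitem{Is} J. R. Isbell, \emph{Six theorems about injective metric spaces},
Comment. Math. Helv. \textbf{39} (1964), 65--76.

\bibitem{Mi} R. Michel, \emph{Sur la rigidit\'e impos\'ee par la longueur des
g\'eod\'esiques}, Invent. Math. \textbf{65} (1981), 71--83.

\bibitem{Mu} H. M. Mulder, \emph{The Interval Function of a Graph},
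Mathematical Centre Tracts 132, Amsterdam, 1980.

\bibitem{Ro} M. Roller, \emph{Poc sets, median algebras and group actions},
Habilitation thesis, Universit\"at Regensburg, 1998.

\bibitem{Sa} M. Sageev, \emph{Ends of group pairs and non-positively curved
cube complexes}, Proc. London Math. Soc. \textbf{71} (1995), 585--617.

\bibitem{Za} K. A. Zareckii, \emph{Constructing a tree on the basis of a set of
distances between the hanging vertices} (in Russian), Uspekhi Mat. Nauk
\textbf{20} (1965), 90--92.

\end{thebibliography}

\end{document}
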